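# Twisted Fock modules of any rank and stable envelopes via DAHA and vertex operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bershtein and Gonin realized the twisted Fock module of quantum toroidal $\mathfrak{gl}_1$ by vertex operators of quantum affine $\mathfrak{gl}_n$, for a twist $n'$ coprime to $n$. We remove the coprimality assumption. For $d=\gcd(n,n')$, the level-one Fock space splits into twisted tensor products of $d$ Fock modules, one for each $d$-core. We prove that its standard and costandard bases are stable envelopes for the moduli space of rank $d$ instantons. For $d=1$ this proves the conjecture of Bershtein and Gonin. For general $d$ it extends the Gorsky–Neguţ conjecture to all ranks and all chambers.

## 1 Introduction

**Toroidal algebra.** Let $\mathcal E$ be the quantum toroidal $\mathfrak{gl}_1$ algebra, with generators $P_{a,b}$ and central elements $c,c'$. The group $\widetilde{SL}(2,\mathbb Z)$ acts on $\mathcal E$, so every module has a family of twists. The basic modules are tensor products of $d$ Fock modules. They are realized in the equivariant K-theory of the moduli spaces $\mathcal M(d,K)$ of framed rank $d$ torsion-free sheaves on the plane with $c_2=K$ [FT, SV2, N2]. For $d=1$ these spaces are the Hilbert schemes.

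Let $\Lambda$ be the level-one Fock space of $U_v(\widehat{\mathfrak{gl}}_n)$, with standard basis $|\lambda\rangle$ and costandard basis $\overline{|\lambda\rangle}$ [KMS, LT]. For $n'$ coprime to $n$, Bershtein and Gonin [BG, Thm. 7.1] constructed a twisted Fock module on $\Lambda$ by vertex operators. The cases $v=1$ and $n=2$ were studied earlier in [BG1, BG2], and a related duality without twist is in [FJM].

**Stable bases and duality.** Gorsky and Neguţ [GN] conjectured that the stable bases of the Hilbert scheme on the two sides of a wall with denominator $n$ are the standard and costandard bases of $\Lambda$. Kononov and Smirnov [KS] derived this from 3d mirror symmetry; see [DGS] for a recent application.

Conjecture 8.1 of [BG] is stronger. It says that the identification is the one given by the vertex operator construction. Two of the three defining properties of the stable basis were checked there. The third, the window condition, has to our knowledge remained open. In higher rank, the method of [KS] requires mirror symmetry for $\mathcal M(d,K)$ as an input. We do not use mirror symmetry.

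**Our results.** Fix $n\ge1$ and an arbitrary $n'\in\mathbb Z$. Choose $m,m'$ and define $d,s$ by
$$d=\gcd(n,n'),\qquad nm'-n'm=d,\qquad s=md/n .$$
Let $z_k$ be variables with $z_{k+n}=z_k$, and put $u_k=z_kq^{k/n}$. We work over the fraction field $\mathbb K$ of $\mathsf R=\mathbb Z[v^{\pm1},q^{\pm1/n},z_k^{\pm1}]$. Units of $\mathsf R$ are called *monomials*, and $\deg$ is the degree in $q$.

The Heisenberg generators $B_j$ and the vertex operators $\hat\Phi,\hat\Phi^*,\hat\Psi,\hat\Psi^*$ are recalled in Section 5.2. For a $d$-core $\gamma$, let $\Lambda_\gamma$ be the span of the $|\lambda\rangle$ with $d$-core $\gamma$.

**Theorem 1.1.** *For $q_1=q$, $q_2=v^{-2}$ there is an action of $\mathcal E$ on $\Lambda$ with $c\mapsto v^{-n}$, $c'\mapsto v^{-n'}$ and*
$$P_{0,-j}\mapsto q^jB_{-j},\qquad P_{0,j}\mapsto \frac{q^j-1}{v^{-2j}q^j-1}\,v^{-jn}B_j\qquad(j>0),$$
$$P_{1,b}\mapsto qv\sum_{k\in\mathbb Z}u_k^{-1}v^{\lfloor k/n\rfloor}\,\hat\Psi_k\hat\Phi^*_{n'+nb-k},\tag{1.1}$$
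$$P_{-1,b}\mapsto v^{n'-nb-1}\sum_{k\in\mathbb Z}u_kv^{-\lfloor k/n\rfloor}\,\hat\Phi_{k-n'+nb}\hat\Psi^*_{-k}.\tag{1.2}$$
*The matrix elements of (1.1) and (1.2) are the expansions, at $q=\infty$ and $q=0$ respectively, of elements of $\mathbb Q(v)[q^{\pm1/n},z_k^{\pm1},(1-qv^{-2})^{-1}]$. Each $\Lambda_\gamma$ is a submodule. It is isomorphic to the twist $\mathcal F_{\mathbf w}^{\tau}$ of a tensor product of $d$ Fock modules, with $\tau$ as in (2.1) and $\mathbf w$ as in (6.1).*

In particular, the $z_k$ can be specialized to any nonzero values. For $d=1$ and $z_k=u^{1/n}v^{1-(k+1)/n}$, $0\le k<n$, we recover the main theorem of [BG].

**Theorem 1.2.** *The isomorphism of Theorem 1.1 takes $|\lambda\rangle$ and $\overline{|\lambda\rangle}$ to monomial multiples of the K-theoretic stable envelopes of slopes $s+\epsilon$ and $s-\epsilon$ on $\mathcal M(d,K)$. The fixed point is the $d$-quotient of $\lambda$, and the chamber is determined by $\gamma$.*

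**Corollary 1.3.** *(a) Conjecture 8.1 of [BG] holds.*

*(b) For every chamber and all coprime $a$ and $b>0$, the wall-crossing matrix of $\mathcal M(d,K)$ at slope $a/b$ is, up to diagonal monomial rescaling, the matrix of the Leclerc–Thibon involution for $U_v(\widehat{\mathfrak{gl}}_{db})$ on the partitions with a fixed $d$-core and $d$-weight $K$.*

The main new step is Theorem 3.4. It shows that the eigenvectors of the twisted Cherednik operators are regular at $q=0$ and $q=\infty$, and it computes the limits. This is the nonsymmetric window condition anticipated in [BG]. Such limits were found by Ion [I] for $n=1$. For $n'=0$ we are in the quasi-polynomial representation of Sahi, Stokman and Venkateswaran [SSV], who computed the limit $q\to\infty$.

From [BG] we use the DAHA representation, the factorization of its Cherednik operators, and basic properties of vertex operators. None of these requires $d=1$. The PBW gluing argument in Section 6 also follows [BG], but we replace their analytic limit by a $q$-adic one.

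**Further questions.** We do not treat cyclic quiver varieties, where Fock spaces of higher level should appear. It would also be interesting to describe the twisted $q$-$W$-algebra that acts on $\Lambda_\gamma$.

**Plan of the paper.** Sections 2 and 4 recall the two algebras. Section 3 studies the DAHA representation, and Section 5 passes to wedges. Theorem 1.1 is proved in Section 6. Theorem 1.2 and Corollary 1.3 are proved in Section 7.

## 2 Double affine Hecke algebra

This section only fixes notation. The algebra $\mathcal H_N$ [C] is generated by $T_1,\dots,T_{N-1}$, $\pi^{\pm1}$ and commuting $Y_1^{\pm1},\dots,Y_N^{\pm1}$. The $T_i$ satisfy the braid relations, and
$$(T_i-v)(T_i+v^{-1})=0,\qquad T_iY_iT_i=Y_{i+1},\qquad T_iY_j=Y_jT_i\quad(j\ne i,i+1),$$
$$\pi T_i\pi^{-1}=T_{i+1},\qquad \pi^NT_i=T_i\pi^N,\qquad \pi Y_i\pi^{-1}=Y_{i+1},\qquad Y_{N+1}:=qY_1 .$$
Put $X_1=T_1\cdots T_{N-1}\pi^{-1}$. The generators $\tau_\pm$ of $\widetilde{SL}(2,\mathbb Z)$ fix the $T_i$. They send $(X_1,Y_1)$ to $(X_1,Y_1X_1)$ and $(X_1Y_1,Y_1)$ respectively.

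We fix $\tau\in\widetilde{SL}(2,\mathbb Z)$ with $\tau(0,1)=(-n/d,n'/d)$, $\tau(-1,0)=(m,-m')$ and
$$\tau(Y_1)=\prod_{j=n/d-1}^{0}Y_1^{\lfloor (j+1)n'/n\rfloor-\lfloor jn'/n\rfloor}X_1^{-1},\tag{2.1}$$
where the factor $j=0$ is on the right. Such a $\tau$ exists. For $0\le n'<n$, the Euclidean algorithm gives an automorphism sending $X_1^{-1}$ to this word [BG, Lemma 2.3], and $\tau_+^{-1}\tau_-\tau_+^{-1}$ sends $Y_1$ to $X_1^{-1}$. Multiplying by powers of $\tau_-$ on the left and on the right gives all $n'$ and all $(m,m')$.

Put $\mathbf B_i=\tau(Y_i)$ and $\varpi=\tau(\pi)$. Then $\varpi=\tau(X_1^{-1})T_1\cdots T_{N-1}$. Here $\tau(X_1^{-1})$ is a word in $X_1^{\pm1},Y_1^{\pm1}$ that is independent of $N$ and has total degree $m$ in $X_1$.

## 3 Representation

In this section we diagonalize the $\mathbf B_i$ and find the behaviour of their eigenvectors at $q=0$ and $q=\infty$.

### 3.1 Explicit construction

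Let $V$ have basis $e_k$, $k\in\mathbb Z$. Put $\kappa e_k=e_{k-1}$, $De_k=u_ke_k$ and $Y=\kappa^{-n}$. For $0\le\eta<n$ define
$$G^{(\eta)}(e_a\otimes e_b)=v^{[a-b\equiv\eta]}e_a\otimes e_b+(v-v^{-1})\Big(\sum_{0\le h<a-b}-\sum_{a-b\le h<0}\Big)e_{b+h}\otimes e_{a-h}.\tag{3.1}$$
Both sums run over $h\equiv\eta \pmod n$, and the bracket equals $1$ if $a-b\equiv \eta\pmod n$ and $0$ otherwise. Writing $G=G^{(0)}$, we have $G^{(\eta)}=\kappa_1^{-\eta}G\kappa_1^{\eta}$. The diagonal entry of $G^{(\eta)}$ is $1$ unless $a-b\equiv\eta$. In that case it is $v$ for $a\ge b$ and $v^{-1}$ for $a<b$.

Let $s_i$ be the permutation of adjacent tensor factors. By [BG, Thm. 3.1], for every $n'$ the formulas
$$T_i=G_{i,i+1}s_i,\qquad \pi=\kappa_1^{n'}D_1s_1\cdots s_{N-1},$$
together with the operators $Y_i$, define an action of $\mathcal H_N$ on $V^{\otimes N}$.

### 3.2 Triangularity of Macdonald operators

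For $\mathbf k\in\mathbb Z^N$ put $e_{\mathbf k}=e_{k_1}\otimes\dots\otimes e_{k_N}$. A *move* replaces entries $(a,b)$ in positions $(i,j)$ by $(b+h,a-h)$, where $h\in d\mathbb Z$ and one of the following holds:

- $h$ lies strictly between $0$ and $a-b$ (a contraction);
- $h=0$, $i<j$ and $a>b$ (a sorting).

Write $\mathbf l\prec\mathbf k$ if $\mathbf l$ is obtained from $\mathbf k$ by a nonempty sequence of moves. Contractions decrease $\sum k_i^2$. A move changes $\sum_i(k_i-id/N)^2$ by $-2(a-b-h)(h-(i-j)d/N)<0$. Hence every move decreases
$$Q(\mathbf k)=\sum_{i<j}\big(k_i-k_j-(i-j)d/N\big)^2 .$$
Note that $Q$ is invariant under $\mathbf k\mapsto\varpi\mathbf k:=(k_N-d,k_1,\dots,k_{N-1})$.

**Proposition 3.1.** *The $\mathbf B_i$ have a basis of joint eigenvectors $E_{\mathbf k}=e_{\mathbf k}+\sum_{\mathbf l\prec\mathbf k}*\,e_{\mathbf l}$, with eigenvalues*
$$y_i=v^{\mathsf l_i}\prod_{j=0}^{n/d-1}u_{k_i-dj}.\tag{3.2}$$
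*Here $\mathsf l_i$ is a sum of signs over those $j\ne i$ with $k_j\equiv k_i\pmod d$. The sign is $+1$ if $k_j>k_i$, or if $k_j=k_i$ and $j<i$. It is $-1$ otherwise.*

*Proof.* We follow [BG, Sect. 3.2]. Let $\eta_j\in[0,n)$ be the residue of $jn'$ modulo $n$. Substitute $X_1^{-1}=\kappa_1^{n'}D_1G_{1N}^{-1}\cdots G_{12}^{-1}$ in (2.1) and use $\mathbf B_{i+1}=T_i\mathbf B_iT_i$. This gives
$$\mathbf B_i=G_{i-1,i}\cdots G_{1i}\prod_{j=n/d-1}^{1}\Big(\kappa_i^{-\eta_j}D_i\,G_{iN}^{-1}\cdots G_{i1}^{-1}\,\kappa_i^{\eta_j}\Big)\,D_i\,G_{iN}^{-1}\cdots G_{i,i+1}^{-1},\tag{3.3}$$
where $G_{ii}$ is omitted. The $\eta_j$ in the product run through the nonzero multiples of $d$ below $n$. By (3.1), the off-diagonal terms of each $G$-factor are moves, and the diagonal entries multiply to (3.2). Since $\deg y_i=k_i/d+\text{const}$, the joint spectrum is simple. ∎

The next lemma is the usual calculus of intertwiners [C, SSV].

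**Lemma 3.2.** *(a) Let $x=y_i/y_{i+1}$. If $k_i=k_{i+1}$, then $T_iE_{\mathbf k}=vE_{\mathbf k}$. Otherwise*
$$T_iE_{\mathbf k}=\frac{v-v^{-1}}{1-x}E_{\mathbf k}+\theta E_{s_i\mathbf k}$$
*for a scalar $\theta$, and $\theta\in\{1,v\}$ when $k_i<k_{i+1}$.*

*(b) We have $\varpi E_{\mathbf k}=\beta_{\mathbf k}E_{\varpi\mathbf k}$. Here $\beta_{\mathbf k}$ is a monomial of degree $-mk_N/n+C$, and $C$ is independent of $\mathbf k$ and $N$.*

*(c) The denominators of $E_{\mathbf k}$ are products of factors $1-x$, where $x$ is a monomial that involves $v$ or some $z_k$.*

*Proof.* (a) The relations show that $(T_i-\frac{v-v^{-1}}{1-x})E_{\mathbf k}$ is a joint eigenvector with $y_i,y_{i+1}$ interchanged, or zero. If $k_i=k_{i+1}$, then $x=v^{-2}$ and the interchanged eigenvalues do not occur, so the vector is zero.

By (3.1), $T_ie_{\mathbf l}$ involves only $e_{\mathbf l}$, $e_{s_i\mathbf l}$ and sequences with a smaller sum of squares. So for $k_i<k_{i+1}$, the only term of $E_{\mathbf k}$ that contributes to $e_{s_i\mathbf k}$ is $e_{\mathbf k}$. Its contribution is $1$ or $v$.

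(b) Comparing eigenvalues gives $\varpi E_{\mathbf k}\in\mathbb KE_{\varpi\mathbf k}$. Thus $\varpi^{\pm1}$ preserve the filtration by $Q$, and $\varpi e_{\mathbf k}=\beta_{\mathbf k}e_{\varpi\mathbf k}$ modulo terms with smaller $Q$. The matrices of $\varpi^{\pm1}$ have entries in $\mathsf R$, so $\beta_{\mathbf k}$ is a unit of $\mathsf R$.

Its degree can be computed at $v=1$. There $T_i=s_i$, and $X_1=D_1^{-1}\kappa_1^{-n'}$ contributes degree $-k_N/n+\text{const}$ at each occurrence in $\tau(X_1^{-1})$.

(c) The $\mathsf l_j$ within one residue class modulo $d$ are distinct, so $x$ in (a) has the stated form. Use induction on $Q$. If $\mathbf k$ has a descent, apply (a) to $s_i\mathbf k$. If it has none and $k_N>k_1+d$, then $\varpi\mathbf k$ has a descent, and we use (b). In the remaining case no move is possible, and $E_{\mathbf k}=e_{\mathbf k}$. ∎

### 3.3 The limits in $q$

**Lemma 3.3.** *Let $\mathbf k=(\mathbf k',M,\dots,M)$ be weakly monotone, with $p$ entries equal to $M$, none of them in $\mathbf k'$. Then the coefficient of $e_M^{\otimes p}$ in the last $p$ factors of $E_{\mathbf k}$ is $E_{\mathbf k'}$, computed with $z_M$ replaced by $v^{\pm p}z_M$. The sign is $+$ in the increasing case.*

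*Proof.* A move never creates a new entry equal to the extreme value $M$. It can shift such an entry only to the right if $M$ is maximal, and only to the left if $M$ is minimal. Consider a move between sequences $\preceq\mathbf k$ that ends at a sequence with tail $M^p$. It follows that the move starts at such a sequence and does not involve the tail.

To compute the coefficient in question, we may therefore replace each factor of (3.3) that involves the tail by its diagonal part. For $i\le N-p$ these factors stand next to $D_i$, and their diagonal parts amount to the stated change of $z_M$. So the coefficient is a joint eigenvector with leading term $e_{\mathbf k'}$. ∎

**Theorem 3.4.** *Every $E_{\mathbf k}$ is regular at $q=0$ and at $q=\infty$. If $\mathbf k$ is weakly increasing, then $E_{\mathbf k}|_{q=0}=e_{\mathbf k}$. If $\mathbf k$ is weakly decreasing, then $E_{\mathbf k}|_{q=\infty}=e_{\mathbf k}$.*

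*Proof.* Let $\mathbf k$ be as in Lemma 3.3. Expand at $q=0$ in the increasing case and at $q=\infty$ in the decreasing case. Let $\xi\neq0$ be the leading coefficient of $E_{\mathbf k}$.

By (3.3), $\mathbf B_N^{-1}$ is a product of triangular operators independent of $q$ and of the diagonal operators $\kappa_N^{-\eta}D_N^{-1}\kappa_N^{\eta}$. The leftmost factor is $D_N^{-1}$. Multiply each of these diagonal operators by $q^{(M-\eta)/n}$. On the span of the $e_{\mathbf l}$ with $\mathbf l\preceq\mathbf k$, it becomes regular at the chosen point, and its value there kills $e_{\mathbf l}$ unless $l_N=M$.

The rescaled $\mathbf B_N^{-1}$ has a nonzero eigenvalue on $E_{\mathbf k}$ that is independent of $q$. Hence $\xi$ lies in the image of the limiting operator, so $\xi\in V^{\otimes(N-1)}\otimes e_M$.

Next, $T_i\xi=v\xi$ for $i>N-p$. For $a\ne M$, the vector $T(e_a\otimes e_M)$ contains $e_M\otimes e_a$, and no other $T(e_b\otimes e_M)$ does. Taking $i=N-1,N-2,\dots$ in turn gives $\xi\in V^{\otimes(N-p)}\otimes e_M^{\otimes p}$. So $\xi$ is also the leading coefficient of the part of $E_{\mathbf k}$ described in Lemma 3.3. Induction on $N$ now gives the two limits.

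Finally, for $k_i\ne k_{i+1}$ the operator $T_i-\frac{v-v^{-1}}{1-x}$ tends to $T_i$ or $T_i^{-1}$ at both points. So regularity passes to all permutations of $\mathbf k$ by Lemma 3.2(a). ∎

## 4 Toroidal algebra

This section collects known facts. We use the normalizations of [BG, Sect. 4], with $q_1=q$, $q_2=v^{-2}$ and $q_1q_2q_3=1$.

**Presentations.** The algebra $\mathcal E$ is $\mathbb Z^2$-graded. It is generated by the $P_{\pm1,b}$, the $P_{0,k}$ and $c^{\pm1},c'^{\pm1}$. For $k>0$,
$$\begin{aligned}[P_{0,k},P_{1,b}]&=c^{-k}(q^k-1)P_{1,b+k},& [P_{0,-k},P_{1,b}]&=(1-q^k)P_{1,b-k},\\ [P_{0,k},P_{-1,b}]&=(1-q^k)P_{-1,b+k},& [P_{0,-k},P_{-1,b}]&=(q^k-1)c^kP_{-1,b-k}.\end{aligned}\tag{4.1}$$
The $P_{0,k}$ form a Heisenberg algebra:
$$[P_{0,k},P_{0,-k}]=k\frac{(1-q_1^k)(c^k-c^{-k})}{(1-q_2^k)(1-q_3^k)}.\tag{4.2}$$
The current $\mathsf e(z)=\sum P_{-1,b}z^{-b}$ satisfies
$$\prod_i(z-q_i^{-1}w)\,\mathsf e(z)\mathsf e(w)=-\prod_i(w-q_i^{-1}z)\,\mathsf e(w)\mathsf e(z).\tag{4.3}$$
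We also need the following results of [BS].

- The subalgebra $\mathcal E^>$ generated by the $P_{a,b}$ with $a>0$ has a PBW basis ordered by slope, in either direction. Each such $P_{a,b}$ is a polynomial in the $P_{1,j}$. Neither these polynomials nor the relations of $\mathcal E^>$ involve $c,c'$. The same holds for $\mathcal E^<$, defined by $a<0$.
- $\tau(P_x)=(c'^ac^b)^{\mathsf n}P_{a,b}$, where $(a,b)=\tau x$. The winding number $\mathsf n$ is locally constant as long as neither $x$ nor $\tau x$ meets the vertical axis.
- By this symmetry, (4.1) and (4.2) hold in every direction, up to central factors. In particular, $P_x$ for primitive $x$ is an iterated commutator of $P_{\pm1,0}$ and $P_{0,\pm1}$, up to central factors and powers of $1-q$.
- Expressing $P_{\pm k,0}$ through the $P_{\pm1,j}$ requires no denominators other than integers and the $1-q_i^l$.

**Connection with spherical DAHA.** Let $\mathbf S$ be the idempotent of the finite Hecke algebra with $T_i\mathbf S=-v^{-1}\mathbf S$, and put $[N]=(v^N-v^{-N})/(v-v^{-1})$. By [SV1] (see [BG, Cor. 4.9]), there is an $\widetilde{SL}(2,\mathbb Z)$-equivariant homomorphism $\mathcal E\to\mathbf S\mathcal H_N\mathbf S$ with $c,c'\mapsto1$ and
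$$P^{(N)}_{0,k}=\mathbf S\sum Y_i^k,\qquad P^{(N)}_{0,-k}=q^k\,\mathbf S\sum Y_i^{-k},$$
$$P^{(N)}_{1,b}=(-1)^{N-1}q[N]\,\mathbf S\pi^{-1}Y_1^b\mathbf S,\qquad P^{(N)}_{-1,b}=(-1)^{N-1}[N]\,\mathbf SY_1^b\pi\mathbf S.\tag{4.4}$$

**Fock modules of rank $d$.** Put
$$t_1=q^{-1},\qquad t_2=qv^{-2},\qquad \hbar=t_1t_2=v^{-2}.$$
Let $\lambda=(\lambda^0,\dots,\lambda^{d-1})$ be a tuple of partitions. The box in row $i$ and column $j$ of $\lambda^r$ has weight $\chi=w_rt_1^{j-1}t_2^{i-1}$. Define the virtual characters
$$\mathcal W=\sum w_r,\qquad \mathcal V_\lambda=\sum_{\square\in\lambda}\chi,\qquad \mathcal S_\lambda=\mathcal W-(1-t_1)(1-t_2)\mathcal V_\lambda=\sum_{\rm addable}\chi-\hbar\sum_{\rm removable}\chi .$$
For an addable box of weight $\chi$, put $\mathcal A=\chi\mathcal S_\lambda^*-1$. Let $\mathrm{Eu}(\sum x_i-\sum x'_j)=\prod(1-x_i^{-1})/\prod(1-x_j'^{-1})$.

The module $\mathcal F_{\mathbf w}$ has a basis $[\lambda]$, and $c=1$, $c'=v^{-d}$ on it. The elements $P_{0,k}$ and $P_{0,-k}$ are diagonal, with eigenvalues $p_k(\mathcal S_\lambda)/(1-t_2^k)$ and $q^kp_{-k}(\mathcal S_\lambda)/(1-t_2^{-k})$, where $p_k$ is the power sum. The elements $\mathsf e_j=P_{-1,j}$ and $\mathsf f_j=P_{1,j}$ add and remove a box, with matrix elements
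$$\langle\lambda+\square|\mathsf e_j|\lambda\rangle=\frac{(t_1\chi)^j}{(1-t_2)\mathrm{Eu}(\mathcal A)},\qquad \langle\lambda|\mathsf f_j|\lambda+\square\rangle=v^{-d}q(1-q)(t_1\chi)^j\,\mathrm{Eu}(\hbar\mathcal A).\tag{4.5}$$
This is the tensor product of $d$ Fock modules [FFJMM]. Its twist $\mathcal F^\tau_{\mathbf w}$ is the same space, on which $\tau(x)$ acts as $x$.

Geometrically [FT, SV2, N2], $\mathcal F_{\mathbf w}$ is the localized equivariant K-theory of $\bigsqcup_K\mathcal M(d,K)$. The $[\lambda]$ are the fixed point classes, and $\mathcal V$ is the tautological bundle. Up to monomials and a factor $1-t_1$, the operators $\mathsf e_j,\mathsf f_j$ are given by the simple Hecke correspondence with powers of its tautological line bundle. The tangent character is
$$\mathcal T=\mathcal W^*\mathcal V+\hbar^{-1}\mathcal W\mathcal V^*-(1-t_1^{-1})(1-t_2^{-1})\mathcal V\mathcal V^*,$$
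which gives
$$\mathcal T_{\lambda+\square}-\mathcal T_\lambda=\mathcal A+\hbar^{-1}\mathcal A^*+t_1^{-1}+t_2^{-1}.\tag{4.6}$$

## 5 Deformed exterior power

We now apply the antisymmetrizer to the results of Section 3 and let $N$ grow.

### 5.1 Finite wedge

Put $\Lambda^N=\mathbf SV^{\otimes N}$ and $e_{k_1}\wedge\dots\wedge e_{k_N}=\mathbf Se_{\mathbf k}$. The wedges with strictly increasing $\mathbf k$ form a basis [KMS]. By $\mathbf ST_i=-v^{-1}\mathbf S$ and (3.1), any other $\mathbf Se_{\mathbf k}$ is a combination of basis wedges $\mathbf Se_{\mathbf l}$ with $\mathbf l\prec\mathbf k$. The bar involution sends a basis wedge to the multiple of the reversed wedge whose leading coefficient is $1$ [LT, Prop. 5.9].

For strictly increasing $\mathbf k$, put $F_{\mathbf k}=\mathbf SE_{\mathbf k}$. These vectors are unitriangular in the wedge basis, and they diagonalize the symmetric polynomials in the $\mathbf B_i$. Comparing eigenvalues shows that $\mathbf SE_{\mathbf l}=0$ if $\mathbf l$ has a repeated entry.

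Put $\phi(x)=(v-v^{-1}x)/(1-x)$. For $l_i<l_{i+1}$, Lemma 3.2(a) gives
$$\mathbf SE_{s_i\mathbf l}=-\theta^{-1}\phi(y_i/y_{i+1})\,\mathbf SE_{\mathbf l}.\tag{5.1}$$

**Proposition 5.1.** *The vector $F_{\mathbf k}$ is regular at $q=0$ and $q=\infty$. Its values there are $e_{k_1}\wedge\dots\wedge e_{k_N}$ and $\overline{e_{k_1}\wedge\dots\wedge e_{k_N}}$ respectively.*

*Proof.* At $q=0$ this is Theorem 3.4. At $q=\infty$, apply Theorem 3.4 to the reversed sequence and use (5.1). The factors $\phi$ have finite nonzero limits, and $F_{\mathbf k}$ has leading coefficient $1$. ∎

When the entries of $\mathbf k$ are distinct, we regard $\mathbf k$ as a set. We then write $y_l$ for the eigenvalue (3.2) attached to the entry $l$. Put $\mathsf e_j^{(N)}=\tau(P^{(N)}_{-1,j})=(-1)^{N-1}[N]\,\mathbf S\mathbf B_1^j\varpi\mathbf S$.

**Proposition 5.2.** *We have*
$$\mathsf e^{(N)}_jF_{\mathbf k}=\sum_{k\in\mathbf k,\ k-d\notin\mathbf k}\beta\,(y_k/q)^j\prod_{l<k}\phi(y_k/y_l)\prod_{l<k-d}\phi(qy_l/y_k)\;F_{\mathbf k\setminus k\,\cup\,(k-d)}.\tag{5.2}$$
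*The products run over $l\in\mathbf k$. The coefficient $\beta$ is a monomial of degree $-mk/n+C$ and does not depend on $j$.*

*Proof.* In this proof we ignore signs and powers of $v$. Expand $F_{\mathbf k}$ in the vectors $E_{\mathbf l}$, where $\mathbf l$ is a permutation of $\mathbf k$. Only the longest element of the Hecke algebra contributes to the decreasing $\mathbf l$, so its coefficient is $1/[N]!$. By $(T_i+v^{-1})F_{\mathbf k}=0$ and Lemma 3.2(a), the coefficient of a general $E_{\mathbf l}$ is
$$\frac1{[N]!}\prod_{i<j,\ l_i<l_j}\phi(y_{l_j}/y_{l_i}).$$
Let $\mathbf S'$ be the antisymmetrizer in the first $N-1$ factors. The part of $F_{\mathbf k}$ with last entry $k$ is proportional to $\mathbf S'E_{(\mathbf k\setminus k,\,k)}$. Comparing the terms whose first $N-1$ entries decrease, we get
$$F_{\mathbf k}=\frac1{[N]}\sum_{k\in\mathbf k}\prod_{l<k}\phi(y_k/y_l)\;\mathbf S'E_{(\mathbf k\setminus k,\,k)}.$$
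Now $\mathbf S\mathbf B_1^j\varpi\mathbf S'=\mathbf S\mathbf B_1^j\varpi$. Apply Lemma 3.2(b), and then sort the sequence $(k-d,\mathbf k\setminus k)$ using (5.1). ∎

### 5.2 The limit

From now on $N\in n\mathbb Z$. Let $|\lambda\rangle$ be the wedge with indices $i-1-\lambda_i$, $1\le i\le N$, and let $F_\lambda$ be the corresponding eigenvector. An operator *stabilizes* if, for each $\lambda$ and large $N$, it sends $|\lambda\rangle$ to a combination of such vectors with coefficients independent of $N$.

**Lemma 5.3.** *The coefficients of $F_\lambda$ in the basis $|\mu\rangle$ do not depend on $N\ge|\lambda|$.*

*Proof.* Append a new maximal entry $M$ to an increasing sequence. By Lemma 3.3 and its proof, the new eigenvector is the old one wedged with $e_M$, with $z_M$ replaced by $vz_M$, modulo wedges not containing $M$. Here $M\geq N$, so those wedges correspond to partitions with more than $N$ rows and do not occur. After $n$ steps every $z_k$ has been multiplied by $v$. This only rescales the $\mathbf B_i$. ∎

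Thus the $F_\lambda$ form a basis of $\Lambda$. By Proposition 5.1,
$$F_\lambda|_{q=0}=|\lambda\rangle,\qquad F_\lambda|_{q=\infty}=\overline{|\lambda\rangle}.\tag{5.3}$$

**Vertex operators.** For $w$ in a wedge power, define
$$\Phi_kw=e_k\wedge w,\qquad \Psi_kw=w\wedge e_k,\qquad w=\sum e_{-k}\otimes\Phi^*_kw=\sum\Psi^*_kw\otimes e_{-k}.$$
These operators change the number of factors. We keep the last index $J=N-1$ of the vacuum fixed, which shifts the charge. On the power with $N_1$ factors, put
$$\tilde\Phi^*_k=v^{N_1-1}[N_1]\Phi^*_k,\qquad \tilde\Psi_k=(-1)^{N_1}v^{\lfloor (J-k)/n\rfloor-N_1}\Psi_k,$$
$$\tilde\Psi_k^*=(-1)^{N_1-1}[N_1]v^{-\lfloor (J+k)/n\rfloor}\Psi_k^* .$$

We use the following results of [KMS] and [BG, Props. 5.10, 5.12, 5.16, 5.19], which do not involve $n'$ or $q$.

- The operators $\Phi_k,\tilde\Phi_k^*,\tilde\Psi_k,\tilde\Psi^*_k$ stabilize. Their limits are $\hat\Phi_k,\hat\Phi_k^*,\hat\Psi_k,\hat\Psi^*_k$.
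- The operator $\sum Y_i^j$ stabilizes to $B_j$ for $j<0$. For $j>0$ it does so after the wedges with an index above $J$ are discarded.
- For $j>0$,
$$[B_j,\hat\Psi_k]=v^{j(2n-1)}\hat\Psi_{k+nj},\qquad [B_j,\hat\Phi^*_k]=-v^{2jn}\hat\Phi^*_{k+nj}.\tag{5.4}$$

## 6 Semi-infinite construction

This section proves Theorem 1.1. Put $\mathrm{wt}(a,b)=n'a+nb$; the element $P^{(N)}_{a,b}$ changes the sum of the indices by this amount. The rescaled operators $\tilde P^{(N)}_{a,b}=v^{aN/n}P^{(N)}_{a,b}$ again define a representation of $\mathcal E$ with $c=c'=1$.

### 6.1 The limit for the right and left halves

Let $\mathbb K_\infty=\mathbb Q(v,z)((q^{-1/n}))$ and $\mathbb K_0=\mathbb Q(v,z)((q^{1/n}))$.

**Lemma 6.1.** *The action of $\mathcal E^>$ converges over $\mathbb K_\infty$ to an action $\rho_+$ on $\Lambda$, and $\rho_+(P_{1,b})$ is the series (1.1). The action of $\mathcal E^<$ converges over $\mathbb K_0$ to an action $\rho_-$, and $v^{n'-nb}\rho_-(P_{-1,b})$ is the series (1.2).*

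*Proof.* By (4.4) and the definitions,
$$\tilde P^{(N)}_{1,b}=qv\sum_ku_k^{-1}v^{\lfloor k/n\rfloor}\tilde\Psi_k\tilde\Phi^*_{n'+nb-k},\qquad \tilde P^{(N)}_{-1,b}=v^{-1}\sum_ku_kv^{-\lfloor k/n\rfloor}\Phi_{k-n'+nb}\tilde\Psi^*_{-k}.$$
Apply a product of $p$ operators of the first kind to $|\lambda\rangle$. Apart from a fixed power of $q$, the result is a sum over $k_1,\dots,k_p$ of $q^{-\sum k_i/n}$ times a vector independent of $q$.

All indices that occur are bounded below, uniformly in $N$. Hence so are the $k_i$ in the nonzero terms. Modulo any given power of $q^{-1}$, only a finite set of terms contributes, and each of them stabilizes. So the product converges to the product of the limits, and all relations pass to the limit. The second case is the same. ∎

### 6.2 Connection with the twisted representation

The indices of $|\lambda\rangle$ congruent to $r\in[0,d)$ modulo $d$ have the form $r+d(i-1-\gamma_r-\lambda^r_i)$, $i\ge1$. The integers $\gamma_r$ have sum zero and encode the $d$-core $\gamma$. The tuple $(\lambda^r)$ is the $d$-quotient, which we also denote by $\lambda$. Fix $\gamma$ and put
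$$w_r=v^{\gamma_r-1}\prod_{j=0}^{n/d-1}u_{r-d\gamma_r-dj}.\tag{6.1}$$
By (3.2), the eigenvalue of $v^{-N/d}\mathbf B$ attached to such an index $l$ is $w_rt_1^{\lambda_i^r}t_2^{i-1}$. From now on $y_l$ denotes this rescaled value, so that $\mathcal S_\lambda=(1-t_2)\sum_l y_l$.

Replacing an index $k$ by $k-d$ adds a box of weight $\chi=y_k$. Since $\deg y_l=l/d+\text{const}$ and $\deg t_2=1$, the character $\mathcal A$ has no terms of degree zero. Its part of positive degree is
$$\mathcal A^{>0}=\sum_{l<k}y_k/y_l-\sum_{l<k-d}y_k/(t_2y_l).$$
As $\phi(x)^{-1}=\phi(v^2/x)$, the product of the $\phi$-factors in (5.2) equals $\prod_{x\in\mathcal A^{>0}}\phi(x)$. Here terms with a minus sign go to the denominator.

By (4.6), $\mathcal T_\lambda$ has no terms of degree zero either. Put $I_\lambda=[\lambda]/\mathrm{Eu}(\mathcal T_\lambda^{<0})$. By (4.5) and (4.6),
$$\mathsf e_jI_\lambda=\sum_\square(t_1\chi)^j\prod_{x\in\mathcal A^{>0}}\frac{1-\hbar x}{1-x^{-1}}\,I_{\lambda+\square}=\sum_\square(t_1\chi)^j\prod_{x\in\mathcal A^{>0}}\Big(-\frac xv\,\phi(x)\Big)I_{\lambda+\square}.\tag{6.2}$$

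**Proposition 6.2.** *For $\mathrm{wt}(y)<0$, the operator $\tilde P_y^{(N)}$ stabilizes to an operator $\hat P_y$. There are monomials $g_\lambda$ such that the map*
$$\Theta\colon\Lambda_\gamma\to\mathcal F_{\mathbf w},\qquad F_\lambda\mapsto g_\lambda I_\lambda,$$
*intertwines $\hat P_{\tau x}$ with $P_x$ for all $P_x\in\mathcal E^<$. They satisfy*
$$\deg(g_{\lambda+\square}/g_\lambda)=\deg\det\mathcal A^{>0}+s\deg\chi+\text{const}.\tag{6.3}$$

*Proof.* For $j\ll0$, the vector $\tau(-1,j)$ has positive first coordinate. So the rescaled $\mathsf e_j^{(N)}$ converges over $\mathbb K_\infty$. By Lemma 5.3, the rescaled monomials $\beta$ in (5.2) converge too. Their degree is independent of $N$, so they are eventually constant. Thus all rescaled $\mathsf e_j^{(N)}$ stabilize, and so do all polynomials in them. This covers every $y$ of negative weight.

The limit of (5.2) and formula (6.2) differ by a monomial on each edge $\lambda\to\lambda+\square$. Both actions satisfy (4.3). This relation fixes the ratio of the contributions of the two paths from $\lambda$ to $\lambda+\square+\square'$, since the weights of two addable boxes never differ by a factor $q_i^{\pm1}$. Any two increasing paths with the same ends are connected through such squares. Hence the monomials on the edges have the form $g_{\lambda+\square}/g_\lambda$. Comparing degrees in (5.2) and (6.2) gives (6.3). ∎

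### 6.3 Action of the whole algebra

*Proof of Theorem 1.1.* Transport the action on $\mathcal F^\tau_{\mathbf w}$ to $\Lambda_\gamma$ by $\Theta$, and call it $\rho$. The conditions $\rho(\tau c)=1$ and $\rho(\tau c')=v^{-d}$ give $\rho(c)=v^{-n}$ and $\rho(c')=v^{-n'}$. So $c'^ac^b$ acts by $v^{-\mathrm{wt}(a,b)}$.

*Step 1: negative weight.* For $y=(a,b)$ of negative weight, Proposition 6.2 gives $\rho(P_y)=v^{\mathsf n\,\mathrm{wt}(y)}\hat P_y$. The integer $\mathsf n$ depends only on the sign of $a$. Multiplying $g_\lambda$ by a power of $v^{|\lambda|}$, we arrange $\mathsf n=0$ for $a>0$. The operators involved are nonzero by (4.2), so the right column of (4.1) forces $\mathsf n=0$ for $a=0$ and $\mathsf n=-1$ for $a<0$. In particular, $\rho(P_{0,-j})=q^jB_{-j}$.

*Step 2: the two halves.* We have just shown that $\rho=\rho_+$ on the generators of $\mathcal E^>$ of negative weight. The same holds in weight zero, because the geometric series $\sum_l y_l^{-k}$, $k>0$, converges over $\mathbb K_\infty$ to $p_{-k}(\mathcal S_\lambda)/(1-t_2^{-k})$. Generators of positive weight kill the vacuum $|\gamma\rangle$ under both actions. By the PBW theorem, $\rho(x)|\gamma\rangle=\rho_+(x)|\gamma\rangle$ for all $x\in\mathcal E^>$.

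These vectors span $\Lambda_\gamma$. Indeed, by (5.2) and the Vandermonde determinant, the vectors obtained from $F_\lambda$ by the $\mathsf e_j$ with $j\ll0$ span all the $F_{\lambda+\square}$. Hence $\rho=\rho_+$ on $\mathcal E^>$.

The same argument over $\mathbb K_0$, with $j\gg0$, gives $\rho(P_y)=v^{-\mathrm{wt}(y)}\rho_-(P_y)$ for $a<0$. This proves (1.1) and (1.2).

*Step 3: the Heisenberg algebra.* For $j>0$, formulas (1.1) and (5.4) give
$$[B_j,\rho(P_{1,b})]=v^{2jn}(v^{-2j}q^j-1)\rho(P_{1,b+j}).$$
By (4.1), the difference between $\rho(P_{0,j})$ and its claimed value commutes with $\rho(\mathcal E^>)$. It also kills $|\gamma\rangle$, so it is zero.

*Step 4: denominators.* For $b\ll0$ the operators $\rho(P_{\pm1,b})$ are stable limits, so their entries lie in $\mathbb Q(v)[q^{\pm1/n},z_k^{\pm1}]$. By (4.1), the commutator $[B_1,\rho(P_{\pm1,b})]$ is a monomial times $(1-qv^{-2})\rho(P_{\pm1,b+1})$. This gives the assertion on denominators. ∎

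## 7 Standard basis

We identify $\Lambda_\gamma$ with $\mathcal F_{\mathbf w}$ by $\Theta$ and compare the standard basis with stable envelopes.

### 7.1 Stable envelopes

Varying $q$ with $v$ and $z$ fixed defines a cocharacter of the torus preserving the symplectic form on $\mathcal M(d,K)$. We take the chamber in which the weights of negative degree are attracting, and the polarization
$$\mathcal T^{1/2}=\hbar^{-1}\mathcal W\mathcal V^*+(t_1^{-1}-\hbar^{-1})\mathcal V\mathcal V^* .$$
Slopes are multiples of the ample bundle $\det\mathcal V$. Put $o_\lambda=\deg\det\mathcal V_\lambda$.

For generic $\sigma$, the stable envelope $\mathrm{Stab}_\sigma(\lambda)$ is an integral class supported on the full attracting set $\mathrm{Attr}^f$ [OS, Sect. 2.1]. It has the form
$$\mathrm{Stab}_\sigma(\lambda)=\nu_\lambda I_\lambda+\sum_{o_\mu>o_\lambda}a_{\lambda\mu}\nu_\mu I_\mu,\qquad \nu_\mu=\pm\big(\det\mathcal T_\mu^{>0}/\det\mathcal T^{1/2}_{\mu,\ne0}\big)^{1/2},$$
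where $\nu_\mu$ is a monomial. The degree axiom implies that
$$a_{\lambda\mu}\,q^{-\sigma(o_\mu-o_\lambda)}\quad\text{is bounded as } q\to0\text{ and as }q\to\infty.\tag{7.1}$$

By (4.6) and $\deg\det\mathcal A=d\deg\chi+\text{const}$, we have $\deg(\nu_{\lambda+\square}/\nu_\lambda)=\deg\det\mathcal A^{>0}$, up to a constant depending only on $K$. Together with (6.3), this gives, for fixed $K$,
$$\deg(g_\lambda/\nu_\lambda)=s\,o_\lambda+\text{const}.\tag{7.2}$$

Also, $o_\lambda=-\frac1{2d^2}\sum k_i^2+\text{const}$, where the $k_i$ are the indices of $|\lambda\rangle$. So $F_\lambda-|\lambda\rangle$ involves only $\mu$ with $o_\mu>o_\lambda$.

### 7.2 Integrality

**Proposition 7.1.** *The standard basis and the stable envelopes span the same lattice over $\mathbb Q(v,z)[q^{\pm1/n}]$.*

Step 4 below is modelled on Nakajima's proof that standard modules are cyclic [Nak].

*Proof.* Fix a maximal ideal $\mathfrak p$, with local ring $\mathcal O$. Let $L$ and $L'$ be the $\mathcal O$-spans of the standard basis and of the stable envelopes. It suffices to show $L=L'$. In this proof, $\equiv$ denotes congruence modulo $\mathfrak p$.

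*Step 1: common properties.* Both lattices satisfy the following.

1. There is a basis of the form $I_\lambda+\sum_{o_\mu>o_\lambda}*\,I_\mu$.
2. The diagonal operators $p_j(\mathcal V)$ preserve the lattice.
3. If $t_1,t_2\not\equiv1$, then the $\mathsf e_j$ and $\mathsf f_j$ preserve it.

Property 1 was noted above. The set $\mathrm{Attr}^f$ is paved by the attracting cells, so $L'$ is its equivariant K-theory with scalars extended to $\mathcal O$. This gives property 2 for $L'$.

Restrict the Hecke correspondence to modifications at the origin. This multiplies its class by $(1-t_1)(1-t_2)$ and makes both projections proper. Membership in $\mathrm{Attr}^f$ depends only on the image in the Uhlenbeck space, and adding the origin to that image does not affect it. This gives property 3 for $L'$.

For $L$, property 3 follows from Theorem 1.1, because $\tau(\pm1,j)$ is primitive and is therefore reached by commutators as in Section 4. For property 2, note that $v^{-jN/d}\sum\mathbf B_i^j$ preserves $L$ and acts as $\text{const}-(1-t_1^j)p_j(\mathcal V)$. This suffices unless $q$ is a root of unity modulo $\mathfrak p$. In that case Lemma 3.2(c) gives $F_\lambda\in L$. Then $L=\bigoplus\mathcal OF_\lambda$, and property 2 is clear.

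*Step 2: blocks.* Put two tuples in the same *block* if their multisets of box weights agree modulo $\mathfrak p$. By property 2 and the Chinese remainder theorem, both lattices split according to blocks. By property 1, they agree on every block with one element.

For fixed $K$, let $\mathcal C$ be the $\mathcal O$-algebra of functions of a pair $(\lambda,\square)$ generated by $\chi^{\pm1}$ and the $p_j(\mathcal V_\lambda)$. It is finite over $\mathcal O$, so a function in $\mathcal C$ with unit values is invertible in $\mathcal C$. It contains the indicator of each residue class of $\chi$.

For $\xi\in\mathcal C$, let $\mathsf e[\xi]$ and $\mathsf f[\xi]$ be the operators whose matrix elements are those of $\mathsf e_0$ and $\mathsf f_0$ multiplied by $\xi$. They preserve both lattices whenever property 3 applies.

*Step 3: no resonance.* Suppose that $w_{r'}\not\equiv w_rt_1^at_2^b$ for all $r\ne r'$ and all $a,b$.

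If $t_1$ is a root of unity modulo $\mathfrak p$, then $t_2$ is not, and the reduced box weights determine all row lengths. If $t_2$ is a root of unity, they determine all column lengths. In both cases every block has one element.

Now assume that neither is a root of unity. By interpolation, $\mathcal C$ contains the indicator of the event $\square\in\lambda^r$, and the power sums of the box weights of each single diagram. For a box in $\lambda^r$, the matrix elements (4.5) differ from the rank one matrix elements by the factors coming from the other diagrams. The numerators and denominators of these factors lie in $\mathcal C$ and have unit values on such boxes.

Hence both lattices are preserved by $d$ commuting copies of the rank one operators $\mathsf e_j,\mathsf f_j$. They are then preserved by $d$ commuting Heisenberg algebras $\{P_{\pm k,0}\}$, whose structure constants are units.

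Monomials in the creation operators, applied to the vacuum, lie in both lattices, and their number in each degree equals the rank. Monomials in the annihilation operators give integral functionals with an invertible Gram matrix. So these vectors form a basis of both $L$ and $L'$.

*Step 4: resonance.* Suppose that $w_{r'}\equiv w_rt_1^at_2^b$ for some $r\ne r'$. Since $v$ and the $z_k$ are algebraically independent, this is the only resonance, and $t_1,t_2$ stay multiplicatively independent modulo $\mathfrak p$. Thus $\lambda^r$ and $\lambda^{r'}$ lie in a common plane, and every other diagram has a plane of its own.

We use induction on $K$; the case $K=0$ is clear. Fix a block with $K>0$. The reduction $\bar{\mathcal S}$ of $\mathcal S_\lambda$ depends only on the block. Each diagram contributes at most one term of $\mathcal S_\lambda$ to a diagonal $\hbar^{\mathbb Z}\chi$. So each diagonal carries at most two terms in total.

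First suppose that $\bar{\mathcal S}$ has no negative coefficient. Then only $\lambda^r$ and $\lambda^{r'}$ can be nonempty. Take a box $\chi$ of maximal total degree in $t_1,t_2$. The term $-\hbar\chi$ must cancel against an addable box of the other diagram. That box is too high to be addable to a nonempty diagram, so the other diagram is empty. The first diagram then has a single removable box, in a prescribed position. Hence the block has one element.

Otherwise, choose a residue class $\bar\chi$ such that $\hbar\bar\chi$ has a negative coefficient in $\bar{\mathcal S}$ and $\bar\chi$ does not. Let $\iota\in\mathcal C$ be the indicator of $\chi\equiv\bar\chi$. When two diagrams share this plane, let $\chi_1,\chi_2$ be the weights of their boxes at $\bar\chi$.

Along an edge $\mu\to\mu+\square$, the product of the matrix elements of $\mathsf e_0$ and $\mathsf f_0$ is a unit times
$$\omega=\prod_{x\in\mathcal S_\mu-\chi}\frac{1-x/(\hbar\chi)}{1-x/\chi}.$$
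There are three cases.

- *The coefficients of $\hbar\bar\chi$ and $\bar\chi$ are $-1$ and $0$.* One diagram has a removable box at $\bar\chi$, and no other term lies at $\bar\chi$ or $\hbar\bar\chi$. Then $\omega$ is a unit, and $\Omega=\mathsf e[\iota]\mathsf f[\iota]$ is diagonal on the block with unit entries.
- *The coefficient of $\hbar\bar\chi$ is $-2$.* Both diagrams have a removable box at $\bar\chi$, and $\omega$ is a unit divided by $\chi_1-\chi_2$. The operator $\Omega=\mathsf e[\iota]\mathsf f[(\chi-\chi_1)\iota]$ is diagonal with unit entries.
- *The coefficients are $-1$ and $1$.* One diagram has a removable box at $\bar\chi$ and the other has an addable box there. The block splits into pairs $\{\mu+\square_1,\mu+\square_2\}$, and on both edges $\omega$ is a unit divided by $\chi_1-\chi_2$. On each pair, $\Omega=\mathsf e[\iota]\mathsf f[\chi\iota]-\mathsf e[\chi\iota]\mathsf f[\iota]$ is antidiagonal. Its determinant is a unit times $(\chi_1-\chi_2)^2\omega_1\omega_2$, which is a unit.

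In every case $\Omega$ has unit determinant on the block, so it is an automorphism of that part of each lattice. It factors through degree $K-1$, where $L$ and $L'$ agree. Hence they agree on the block. ∎

### 7.3 The window condition

*Proof of Theorem 1.2.* Fix $K$ and write
$$\frac{g_\lambda}{\nu_\lambda}\mathrm{Stab}_{s+\epsilon}(\lambda)=\sum_\mu\tilde a_{\lambda\mu}F_\mu,\qquad |\lambda\rangle=\sum_\mu U_{\lambda\mu}F_\mu .$$
Both matrices are unitriangular. By (7.1) and (7.2), $\tilde a_{\lambda\mu}=O(q^{\epsilon(o_\mu-o_\lambda)})$ at $q=0$ and at $q=\infty$. Orders of zeros and poles lie in $\frac1n\mathbb Z$. So for small $\epsilon$ the matrix $\tilde a$ is regular at both points, and it equals $1$ at $q=0$.

By (5.3), the same is true of $U$. By Proposition 7.1, the entries of $U\tilde a^{-1}$ are Laurent polynomials in $q^{1/n}$. They are regular at both points, hence constant, and so $U=\tilde a$.

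For the slope $s-\epsilon$, the matrix $\tilde a$ equals $1$ at $q=\infty$ instead. The costandard basis spans the same lattice as the standard one. By (5.3), its matrix in the basis $F_\mu$ is regular at both points and equals $1$ at $q=\infty$. The same argument applies. ∎

*Proof of Corollary 1.3.* (a) Let $d=1$. As in [BG, Sect. 8], identify $\Lambda$ with the ring of symmetric functions by $p_k\leftrightarrow P_{km,-km'}$. Then $F_\lambda$ is proportional to the Macdonald function $P_\lambda(q,t)$ with $t=qv^{-2}$ [BG, Rem. 8.1]. Integrality and triangularity of both bases are proved in [BG, Thm. 8.1] and the remark following it. It remains to check the window condition.

Let the index $k$ correspond to row $j$, and the index $l<k$ to row $i$. Then $y_k/y_l=q^{\lambda_i-\lambda_j}t^{j-i}$. So the product of the $\phi$-factors in (5.2) is exactly Macdonald's Pieri coefficient $\psi'$ [M, VI.6]. The added box has content $-k$. Hence $F_\lambda/P_\lambda$ is a monomial of degree $-\frac mn\mathrm{ct}_\lambda+\text{const}$, where $\mathrm{ct}_\lambda$ is the sum of the contents and the constant depends only on $|\lambda|$.

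Normalize $|\lambda\rangle$ so that the coefficient of $P_\lambda$ is $1$. By (5.3), for $\mu\ne\lambda$ the coefficient of $P_\mu$, multiplied by $q^{\frac mn(\mathrm{ct}_\mu-\mathrm{ct}_\lambda)}$, vanishes at $q=0$ and is bounded at $q=\infty$, with $q/t$ fixed. This is the window condition of [N1, Sect. 4.1] for the slope $-m/n-\epsilon$. The sign changes because the box weights in [N1] are inverse to ours. For $\overline{|\lambda\rangle}$ the two points are interchanged, and the slope is $-m/n+\epsilon$.

(b) Take $n=db$, $m=a$ and $n'=dn_0$, where $n_0a\equiv-1\pmod b$. Then $\gcd(n,n')=d$ and $s=a/b$. Our cocharacter has $\deg t_2=1$ and $\deg w_r=r/d-\gamma_r+\text{const}$.

The signs of the tangent weights depend only on the alcove of the point $(\deg w_r)$ in the arrangement $x_r-x_{r'}\in\mathbb Z$. Up to permutations and diagonal translations, the points $(r/d-\gamma_r)$ meet every alcove. So every chamber occurs, up to permuting the $w_r$ and interchanging $t_1$ and $t_2$. Now apply Theorem 1.2. ∎

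**Example 7.2.** Let $n=d=2$, $n'=m=0$ and $\gamma=\varnothing$. Then $\mathcal M(2,1)=\mathbb C^2\times T^*\mathbb P^1$. With $x=w_1/w_0$, formula (3.3) gives
$$F_{(2)}=|2\rangle+\frac{(v-v^{-1})x}{1-x}\,|1,1\rangle .$$
Its limits are $|2\rangle$ and $\overline{|2\rangle}=|2\rangle-(v-v^{-1})|1,1\rangle$. These are the stable envelopes of the same fixed point on the two sides of the wall $s=0$.
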